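\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\FF{\mathcal{F}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Smooth components of Hilbert schemes of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth irreducible components of the Hilbert scheme of $\P^n$ that contain an integral curve. They are the components of plane curves, of twisted cubics, and of elliptic quartics. The normalization of any other such component is not even a rational homology manifold. It also fails to be $\Q$-factorial if $n\geq 4$ or if the general curve is linearly normal. Both conclusions extend to smooth varieties of any dimension $m$ whose secant variety has dimension $2m+1$ and is not linear.
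\end{abstract}

\maketitle

\section*{Introduction}

Very few components of Hilbert schemes of curves are understood globally. Plane curves are parametrized by projective bundles. Piene and Schlessinger \cite{PS85} proved that the component of twisted cubics is smooth. Vainsencher and Avritzer \cite{VA92} obtained the component of elliptic quartics from a Grassmannian by two smooth blow ups. Gallardo, Lozano Huerta and Schmidt \cite{GLS18} realized these blow ups as wall crossings in Bridgeland stability, and determined the effective cone. Smoothness is what makes these spaces accessible to enumerative and birational geometry (see \cite{ES96, Che08, GLS18}). It is therefore natural to ask which other components are smooth; see for instance the introduction of \cite{Ram19}.

The known pathologies do not answer this question. Those of Mumford \cite{Mum62} and Vakil \cite{Vak06} occur on components constructed for the purpose. Skjelnes and Smith \cite{SS23} classified the Hilbert schemes that are smooth as a whole, but the two examples above are smooth components of singular Hilbert schemes. Moreover, no classification of the components themselves is available, even for smooth curves in $\P^3$.

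Our main result is that the classical list is complete, in every degree, genus and ambient dimension. Components always carry their reduced structure. Recall that a variety is \emph{rationally smooth} if it is a rational homology manifold. Varieties with finite quotient singularities have this property.

\begin{thmA}
Let $H$ be an irreducible component of $\Hilb(\P^n)$ that contains an integral curve. The following are equivalent.
\begin{enumerate}
\item The component $H$ is smooth.
\item The normalization of $H$ is rationally smooth.
\item The general member of $H$ is a plane curve, a twisted cubic, or an elliptic quartic.
\end{enumerate}
\end{thmA}

In particular, no other such component can be reached from a smooth moduli space by smooth blow ups, and none is the coarse space of a smooth Deligne--Mumford stack. The integrality hypothesis cannot be dropped, since pairs of linear spaces give smooth components \cite{CCN11, Ram19}.

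Our second result says more about the nature and the position of the singularities.

\begin{thmB}
Assume that the general member $C$ of $H$ is an integral curve not listed in Theorem A.
\begin{enumerate}
\item If $n\geq 4$, or $C$ is linearly normal, or $C$ is a rational quartic, then the normalization of $H$ is not $\Q$-factorial.
\item Let $C$ be smooth of degree $d\geq 5$ and genus $g$, and put $\delta=\binom{d-1}{2}-g$. Then rational smoothness, and in the cases of (1) also $\Q$-factoriality, fails at a point lying over the ideal
\[
(z_1,\dots,z_{n-3},\ z^2,\ zy,\ zx^{\delta},\ y^d)\subset \C[z_1,\dots,z_{n-3},z,y,x,w].
\]
\end{enumerate}
\end{thmB}

Part (1) applies to all remaining complete intersection curves, to canonical curves of genus at least $4$, and to rational normal curves of degree at least $4$. None of these normalized components is a Mori dream space in the sense of \cite{HK00}, where $\Q$-factoriality is required. We do not decide $\Q$-factoriality for curves of degree at least $5$ in $\P^3$ that are not linearly normal.

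The method also applies to sufficiently positive embeddings in every dimension.

\begin{thmC}
Let $H$ be an irreducible component of $\Hilb(\P^n)$ containing a smooth connected variety $X$ of dimension $m\geq 1$. Assume that the secant variety of $X$ has dimension $2m+1$ and is not a linear space. Then the normalization of $H$ is neither rationally smooth nor $\Q$-factorial.
\end{thmC}

\subsection*{Ingredients}
Since $H$ is unknown, we only use degenerations that are available on every component. The basic one flattens a curve onto a plane, as in \cite[III.9.8.4]{Har77}. It retracts an open subset of $H$ onto a variety of plane curves with embedded points. If the normalization of $H$ were rationally smooth, all fibers of this retraction would have the same dimension. This follows from Smith theory, in the form given by Brion \cite{Bri99}.

A general fiber consists of re-embeddings of a single curve, so it can be computed without knowing $H$. Here we use the bound of Ciliberto and Russo \cite{CR06} on degrees of secant varieties. We then show that the fiber over a generic initial ideal is larger. A general fiber determines a linear series on $\P^1$, and the dimension jumps as soon as this series has an inflection point away from the projections of the singular points. We produce such a point by moving the center of projection towards a node. The node contributes a term of order $t^{d-4}$, which explains why the list ends in degree four.

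Our description of the generic initial ideal follows the idea of Green's partial elimination ideals \cite{Gre98, CS05}. The chart around it is a Gr\"obner stratum, as used in \cite{LR11}.

\subsection*{Organization}
Section 1 contains criteria for singularities of $\G_m$-varieties. In Section 2, we study general projections and the general fiber of the retraction. Section 3 constructs the inflection points, and Section 4 analyzes the special fiber. In Section 5, we treat degrees at most four and prove Theorems A and B. Theorem C is proved in Section 6.

\subsection*{Notation}
The ground field is $\C$.
\begin{center}
\begin{tabular}{ r l }
$H$ & an irreducible component of $\Hilb(\P^n)$, with its reduced structure\\
$V^{\nu}$ & the normalization of a variety $V$\\
$\Sec X$ & the secant variety of $X$\\
$\G(k,n)$ & the Grassmannian of $k$-planes in $\P^n$
\end{tabular}
\end{center}

\section{Preliminaries on Cones}

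A \emph{cone} is an irreducible affine variety $V=\Spec A$ with a grading $A=\bigoplus_{j\geq 0}A_j$. The fixed locus of the corresponding $\G_m$-action is $V_0=\Spec A_0$. Taking limits as $t\to 0$ gives a retraction $\pi:V\to V_0$. We put
\[
k(V)=\dim V-\dim V_0 .
\]
Every component of every fiber of $\pi$ has dimension at least $k(V)$. We call $v\in V_0$ a \emph{jumping point} if $\dim\pi^{-1}(v)>k(V)$.

\begin{defn}
A \emph{translation group} for $V$ is a vector space $U$ acting on $V$ such that
\begin{enumerate}
\item $U$ preserves the fibers of $\pi$,
\item the map $U\times V\to V$ is $\G_m$-equivariant, where $\G_m$ acts on $U$ by scalars, and
\item no nonzero element of $U$ sends a point of $V_0$ into $V_0$.
\end{enumerate}
\end{defn}

The normalization $V^\nu$ is again a cone, and $(V^\nu)_0\to V_0$ is finite and surjective. A translation group for $V$ lifts to one for $V^\nu$.

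\begin{lem}\label{lem:descent}
If a normal cone $V$ is rationally smooth, respectively $\Q$-factorial, then so is $V_0$.
\end{lem}

\begin{proof}
The fixed locus of a torus acting on a rationally smooth variety is rationally smooth \cite[Theorem 1.1]{Bri99}. For the second claim, note that $V_0$ is normal, and let $D\subset V_0$ be a prime divisor. Since $D$ is Cartier at its generic point, $\pi^{-1}(D)$ has a component $D'$ of codimension one containing $D$. We have $D'\cap V_0=D$. Hence a Cartier multiple of $D'$ restricts to a positive Cartier multiple of $D$.
\end{proof}

\begin{prop}\label{prop:jump}
Let $v$ be a jumping point of a cone $V$.
\begin{enumerate}
\item There is a point of $V^\nu$ over $v$ that has no rationally smooth neighborhood.
\item If $V$ has a translation group $U$ with $k(V)\leq\dim U+1$, then $V^\nu$ is not $\Q$-factorial at this point.
\end{enumerate}
\end{prop}

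\begin{proof}
Some point over $v$ is a jumping point of $V^\nu$, so we may assume that $V$ is normal. Write $k=k(V)$.

(1) Suppose that $V$ is rationally smooth near $v$. The complement $B$ of the rationally smooth locus is closed and invariant, so $\pi(B)=B\cap V_0$. After shrinking $V_0$ around $v$, we may assume that $V$ is rationally smooth. Then so is $V_0$. Comparing dualizing complexes gives $i^!\Q_V=\Q_{V_0}[-2k]$, where $i:V_0\to V$ is the inclusion.

The contraction principle (see \cite{Bra03}) says that $R\pi_!\Q_V=i^!\Q_V$. We recall the reason. One has $V\setminus V_0\cong S\times(0,\infty)$ with $S$ proper over $V_0$. If $j$ is the inclusion of this open set, then $Rj_*\Q$ is the direct image of $\Q$ under the proper map $S\times[0,\infty)\to V$. Since $H^*_c([0,\infty),\Q)=0$, we get $R\pi_!Rj_*\Q=0$.

It follows that $H^*_c(\pi^{-1}(v),\Q)$ is concentrated in degree $2k$. It is nonzero in degree $2\dim\pi^{-1}(v)$, a contradiction.

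(2) Under the morphism of cones $U\times V_0\to V$, the preimage of $V_0$ is $\{0\}\times V_0$. By the graded Nakayama lemma this morphism is finite. Its image $E$ is therefore closed of dimension $\dim U+\dim V_0$, and $E\cap\pi^{-1}(v)=U\cdot v$. Since $v$ is a jumping point, $E\neq V$. Thus $k=\dim U+1$ and $E$ is a prime divisor.

If $E$ were $\Q$-Cartier at $v$, it would be the zero set of one function near $v$. Every component of $\pi^{-1}(v)$ contains $v$, so we would get $\dim\pi^{-1}(v)\leq\dim U+1=k$.
\end{proof}

\section{General Projections}\label{sec:projections}

In this section, the general member $X$ of $H$ has dimension $m$ and is of one of the following types:
\begin{enumerate}
\item[(I)] an integral curve not contained in a plane;
\item[(II)] a smooth connected variety such that $\Sec X$ has dimension $2m+1$ and is not linear.
\end{enumerate}

Put $s=n-2m\geq 1$. We take coordinates on $\P^n$ consisting of $z_1,\dots,z_s$ and a basis of a $(2m+1)$-dimensional space $N$ of linear forms. Let $\lambda$ be the one-parameter subgroup that scales all the $z_j$ and fixes $N$. The group $U=N^{\oplus s}$ acts by $z_j\mapsto z_j+l_j$. Since $\lambda(t)u\lambda(t)^{-1}=tu$ for $u\in U$, it does not change limits under $\lambda$.

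Taking the limit under $\lambda$ is a morphism on a dense open subset of $H$. Let $W$ be the closure of its image. Every point of $W$ has a $\lambda$-invariant affine neighborhood $V\subset H$, given by a Pl\"ucker coordinate. The general point of $V$ has its limit in $V$, so all functions of negative weight on $V$ vanish. Thus $V$ is a cone with $V_0=V\cap W$. It consists of all points of $H$ whose limit lies in $V_0$, and in particular it is $U$-invariant.

The embeddings of $X$ given by $(n+1)$-tuples of sections of $\OO_X(1)$ form an irreducible family. As $X$ lies on no other component, they all belong to $H$. We may therefore assume that \emph{the coordinates restrict to general sections of $\OO_X(1)$}. Put
\[
R=H^0(\OO_X(1))/N,\qquad h=\dim R .
\]
We have $h\geq 1$, and in case (II) we have $h\geq2$ and $s\geq2$.

The space $N$ defines a finite birational morphism $\varphi:X\to\Gamma\subset\P^{2m}$. It is the projection of the complete embedding $X\subset\P^{2m+h}$ from a general linear space $\Lambda\cong\P^{h-1}$, and $R$ is the space of linear forms on $\Lambda$. By the usual dimension count for general projections, $\varphi$ is an isomorphism outside $\varphi(\Sing X)$ and finitely many further points $P_1,\dots,P_\delta$. At each $P_i$ two smooth branches of $\Gamma$ meet transversally. We call these points the \emph{apparent nodes}.

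The sheaf $\varphi_*\OO_X/\OO_\Gamma$ has length one at $P_i$. This gives a nonzero functional
\[
c_i:R\to\C,
\]
well defined up to a scalar. It is evaluation at the point where the secant line corresponding to $P_i$ meets $\Lambda$.

We use the following facts from \cite[Chapter III, \S1]{ACGH85}. A general hyperplane section of a nondegenerate integral curve is in linearly general position, and its monodromy group is the full symmetric group.

\begin{lem}\label{lem:functionals}
\begin{enumerate}
\item If $h\geq2$, there are $2h-1$ functionals among the $c_i$ such that any $h$ of them are independent.
\item If $X$ is a curve of degree at least $4$, then $c_2,\dots,c_\delta$ span $R^\vee$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The variety $\Sec X\subset\P^{2m+h}$ is irreducible and nondegenerate of codimension $h-1$. By \cite[Theorem 4.2]{CR06}, if the secant variety of an irreducible nondegenerate variety has codimension $e>0$, then its degree is at least $\binom{e+2}{2}$. So $\Lambda\cap\Sec X$ consists of at least $\binom{h+1}{2}\geq 2h-1$ points in linearly general position.

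(2) For $h\geq 2$ this follows from (1). For $h=1$ we have $X\subset\P^3$, and we must show $\delta\geq2$. The map from the universal secant line to $\P^3$ is \'etale at a point of a secant $\overline{QQ'}$, other than $Q$ and $Q'$, whenever the tangent lines at $Q$ and $Q'$ are skew. This holds for any two points of a general plane section. Four points of such a section give two secants meeting at a point $p$, and the map is \'etale at both preimages of $p$. Hence every point near $p$ lies on at least two secants.
\end{proof}

\begin{lem}\label{lem:collinear}
Let $X$ be a curve. A line through two apparent nodes contains no other singular point of $\Gamma$.
\end{lem}

\begin{proof}
Factor $\varphi$ through a general projection $X'\subset\P^3$, followed by projection from a general point $p$. The line corresponds to a plane $\Pi$ spanned by two secants of $X'$ through $p$. Any plane contains only finitely many intersection points of secants lying in it. So the planes in a proper closed subset of $(\P^3)^\vee$ account for at most a surface of points $p$. Hence $\Pi$ is a general plane, and it avoids $\Sing X'$.

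A third apparent node on the line would give six points of $\Pi\cap X'$ such that $\overline{Q_1Q_2}$, $\overline{Q_3Q_4}$ and $\overline{Q_5Q_6}$ are concurrent. By monodromy, the same would hold for every ordering of these points. The three diagonal points of the quadrangle $Q_1Q_2Q_3Q_4$ would then lie on $\overline{Q_5Q_6}$. This is impossible outside characteristic two.
\end{proof}

Let $\FF_j\subset\varphi_*\OO_X$ be the $\OO_\Gamma$-submodule locally generated by the monomials of degree at most $j$ in $z_1,\dots,z_s$. Thus $\FF_0=\OO_\Gamma$. The family $\lambda(t)X$ is given by the Rees algebra of this filtration. Its limit is therefore
\begin{equation}\label{eq:limit}
X_0=\Spec_\Gamma\ \bigoplus_{j\geq0}\FF_j/\FF_{j-1}.
\end{equation}
The same description holds for all members of $H$ near $X$. We define a subspace $L\subset R$ by
\[
L=\begin{cases} H^0(\FF_1(1))/N & \text{if } s=1,\\ \C z_s&\text{if } s\geq2.\end{cases}
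\]
In both cases $z_s\in L$, so no $c_i$ vanishes identically on $L$.

\begin{prop}\label{prop:fiber}
The locus of members of $H$ with limit $X_0$ has dimension at most $\dim U+\dim L$ at $X$. If $s=1$, it contains the embedding of $X$ obtained by replacing $z_1$ with a general element of $H^0(\FF_1(1))$.
\end{prop}

\begin{proof}
Let $X'$ be a member of this locus near $X$, with filtration $\FF'_j$. It is integral, and by \eqref{eq:limit} it maps birationally onto $\Gamma$. We claim that $X'$ is the image of $X$ under $N$ together with sections $z'_1,\dots,z'_s$ of $\OO_X(1)$.

In case (II), both $X$ and $X'$ are the normalization of $\Gamma$. In case (I), the curve $\Gamma$ is Gorenstein, so its fractional ideals are reflexive. Hence $\FF_1$ is the dual of $\Ann(\FF_1/\FF_0)$, which is determined by $X_0$. Thus $\FF'_1=\FF_1\subset\varphi_*\OO_X$, and the coordinates $z_j'$ of $X'$ lie in $H^0(\FF_1(1))$. This proves the claim, and also the bound for $s=1$.

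Let $s=1$ and let $z'\in H^0(\FF_1(1))$ be general. Then $z'$ generates $\FF_1/\FF_0$. Near the support of this sheaf we have $z'=az_1+b$, with $a,b\in\OO_\Gamma$ and $a$ a unit. So $z'$ defines an embedding with the same filtration as $z_1$. The limit is the same, since its ideal is $\bigoplus_j z_1^j\Ann(\FF_j/\FF_{j-1})$.

Now let $s\geq2$. The scheme $X_0$ determines the kernel of $\OO_\Gamma(-1)^{\oplus s}\to\FF_1/\FF_0$. Therefore, for each $i$, the vectors $(c_i(z'_j))_j$ and $(c_i(z_j))_j$ are proportional. It suffices to show that $(z'_j)_j$ is a multiple of $(z_j)_j$ in $R^{\oplus s}$. This is clear if $h=1$.

If $h\geq 2$, then $z_1'z_2-z_2'z_1$ vanishes at the $2h-1$ points of $\Lambda$ given by Lemma \ref{lem:functionals}. These are linear conditions on $(z_1',z_2')\in R^{\oplus2}$. We claim that their space of solutions is spanned by $(z_1,z_2)$. Since $z_1$ and $z_2$ are general, it is enough to check this for one special pair. Let $z_1$ vanish at $h-1$ of the points, and $z_2$ at $h-1$ others. Then $z'_1=a_1z_1$ and $z_2'=a_2z_2$, and the last point gives $a_1=a_2$. This proves the claim.

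So the factor of proportionality is the same for all $i$. The $c_i$ span $R^\vee$, and the result follows.
\end{proof}

\section{Inflection Points}

Let $X=C$ be a curve of degree $d$ as in Section \ref{sec:projections}. Choose a basis $y,x,w$ of $N$ whose \emph{vertex} $\{x=w=0\}\in\P^2$ is not on $\Gamma$. We may take the equation $F$ of $\Gamma$ to be monic in $y$. Let $\Sigma\subset\P^1$ be the image of $\Sing\Gamma$ under $(x:w)$.

Every $z\in H^0(\OO_C(1))$ can be written uniquely as
\[
z=\sum_{j=0}^{d-1}a_j(x,w)\,y^j,
\]
where $a_j$ is a homogeneous rational function of degree $1-j$, regular outside $\Sigma$. Put $\tau(z)=a_{d-1}$. Since $d\geq3$, the map $\tau$ kills $N$ and is defined on $R$.

\begin{defn}
A point $\xi\in\P^1\setminus\Sigma$ is an \emph{inflection point} if $\tau$ is injective on $L$ and some nonzero element of $\tau(L)$ vanishes at $\xi$ to order at least $\dim L$.
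\end{defn}

The existence of an inflection point depends on the basis only through its vertex.

\begin{prop}\label{prop:inflection}
Assume that $d\geq5$, or that $C$ is a smooth rational quartic and $s\geq2$. Then the vertices that admit an inflection point are Zariski dense in $\P^2$.
\end{prop}

\begin{proof}
Fix a nowhere vanishing section $\Omega$ of $\omega_\Gamma(3-d)$. In the chart $w=1$, the form $w^{d-3}\Omega$ is a constant multiple of $dx/F_y$. By Lagrange interpolation, $\tau(z)(\xi,1)$ is the sum of $z/F_y$ over the points of $\Gamma$ on the line $x=\xi w$, for general $\xi$. The residue theorem on the normalization of $\Gamma$ then gives
\begin{equation}\label{eq:residue}
\tau(z)(\xi,1)=\sum_{P\in\Sing\Gamma}\Res_P\frac{z\,w^{d-3}\,\Omega}{\xi w-x},
\end{equation}
up to a nonzero constant depending only on the basis. Here $\Res_P$ is the sum of the residues on the branches at $P$. At an apparent node, $\Omega$ has simple poles with opposite residues on the two branches. Fix a lift of $P_i$ to $\C^3$. After scaling $c_i$, the contribution of $P_i$ is
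\begin{equation}\label{eq:node}
\frac{c_i(z)\,w(P_i)^{d-3}}{\xi w(P_i)-x(P_i)}.
\end{equation}

Suppose that $C$ is a rational quartic and $s\geq 2$. For a general vertex, $\tau(z_s)$ has degree $-2$ and a simple pole at each of the three points of $\Sigma$. So it has a zero outside $\Sigma$. This is an inflection point, because $L=\C z_s$.

From now on let $d\geq5$, and put $\ell=\dim L$. Choose a basis $y,x,w_0$ of $N$ such that $y(P_1)=1$ and such that $x$ and $w_0$ vanish at $P_1$ but at no other singular point. Put $w_t=w_0+ty$. For small $t\neq0$, the vertex of the basis $y,x,w_t$ is not on $\Gamma$. By \eqref{eq:residue} and \eqref{eq:node}, the corresponding map is
\[
\tau_t(z)(\xi)=c_1(z)\,\frac{t^{d-4}}{\xi}+\sigma_t(z)(\xi),
\]
where $\sigma_t(z)$ is the sum of the residues at the points $P\neq P_1$. Since $x(P)\neq0$ at these points, $\sigma_t(z)(\xi)$ is holomorphic near $(t,\xi)=(0,0)$.

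We claim that $\sigma_0$ is injective on $R$. The contribution of $P$ to $\sigma_0(z)$ has a pole at most at $\xi=x(P)/w_0(P)$. By Lemma \ref{lem:collinear}, for $i\geq2$ no other point $P\neq P_1$ gives the same value as $P_i$. So $\sigma_0(z)=0$ forces $c_i(z)=0$ for all $i\geq2$. Lemma \ref{lem:functionals} then gives $z=0$.

Choose a basis $e_1,\dots,e_\ell$ of $L$ with $c_1(e_1)=1$ and $c_1(e_j)=0$ for $j\geq 2$. By the claim, the Wronskians of
\[
\sigma_0(e_1),\dots,\sigma_0(e_\ell)\qquad\text{and of}\qquad\sigma_0(e_2),\dots,\sigma_0(e_\ell)
\]
are not identically zero; the empty Wronskian is $1$. Replacing $x$ by $x-aw_0$ translates the variable $\xi$ in $\sigma_0$. After doing this for any $a$ outside a finite set, we may assume that neither Wronskian vanishes at $\xi=0$.

Let $D_t(\xi)$ be the Wronskian of $\tau_t(e_1),\dots,\tau_t(e_\ell)$. Expanding along the column of $e_1$ gives
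\[
\xi^\ell D_t(\xi)=\xi^\ell A(t,\xi)+t^{d-4}B(t,\xi),
\]
with $A$ and $B$ holomorphic near $(0,0)$. Here $A(0,0)$ is the value at $0$ of the first Wronskian, and $B(0,0)$ is $\pm(\ell-1)!$ times that of the second. Both are nonzero.

Since $d\geq 5$, the right hand side has an isolated zero at $\xi=0$ when $t=0$. By Hurwitz's theorem it has a zero $\xi_t$ near $0$ for all small $t\neq 0$. We have $\xi_t\neq0$, because $t^{d-4}B(t,0)\neq0$. The only point of $\Sigma$ near $0$ is $0$ itself. Thus $D_t$ is nonzero and vanishes at a point outside $\Sigma$, so $\xi_t$ is an inflection point.

We have found infinitely many suitable vertices on each of infinitely many lines through $P_1$. Such a set is Zariski dense.
\end{proof}

\section{The Generic Initial Ideal}\label{sec:gin}

We keep the notation of the previous section. Order the monomials of a given degree first by their total degree in the $z_j$, then by their degree in $y$, and then lexicographically. This is a term order with
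\[
z_1\succ\dots\succ z_s\succ y\succ x\succ w .
\]
Let $o\in H$ be the point defined by the initial ideal of the general member of $H$, and let $I_o$ be its saturated ideal. Generic initial ideals are Borel-fixed, and in characteristic zero they are stable under replacing a variable by a larger one \cite[Theorems 15.20 and 15.23]{Eis95}. The leading term of $F$ is $y^d$. Therefore,
\begin{equation}\label{eq:borel}
y^d\in I_o\qquad\text{and}\qquad z_jy^{d-1}\in I_o\quad\text{for all }j.
\end{equation}

\begin{lem}\label{lem:initial}
Fix $z_1,\dots,z_s,y$ and a vertex not on $\Gamma$. The initial ideal of $C$ defines the same point of $H$ for all choices of $x,w$ with this vertex and with $(1:0)\notin\Sigma$. Moreover, $z_jx^k\in I_o$ for all $j$ and all large $k$. If $C$ is smooth of genus $g$, then $\delta=\binom{d-1}{2}-g$ and
\[
I_o=(z_1,\dots,z_{s-1},\,z_s^2,\,z_sy,\,z_sx^\delta,\,y^d).
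\]
\end{lem}

\begin{proof}
First take initial forms with respect to the exponents of $z_1,\dots,z_s,y$ only. This commutes with linear changes of $x$ and $w$, and yields an ideal
\[
\bigoplus_{a,j} z^ay^jJ_{a,j},\qquad J_{a,j}\subset\C[x,w].
\]
It contains $y^d$ and a power of each $z_i$, so almost all $J_{a,j}$ are the unit ideal. We have $J_{0,j}=0$ for $j<d$. Since $C\to\Gamma$ is an isomorphism over $\P^1\setminus\Sigma$, every other $J_{a,j}$ agrees in large degrees with a principal ideal $(D_{a,j})$, where $D_{a,j}$ is a binary form with roots in $\Sigma$. If $(1:0)\notin\Sigma$, the leading term of $D_{a,j}$ is a power of $x$. This proves the first two claims.

Let $C$ be smooth. Comparing Hilbert polynomials gives $\sum\deg D_{a,j}=p_a(\Gamma)-g=\delta$. The form attached to the monomial $z_s$ annihilates the class of $z_s$ in $\varphi_*\OO_C/\OO_\Gamma$. For a general vertex it therefore has $\delta$ distinct roots, and all other forms are constant.
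\end{proof}

Fix a large degree $M$, and embed the Hilbert scheme in a Grassmannian using forms of degree $M$. A monomial of degree $M$ is \emph{standard} if it is not in $I_o$. Let $V\subset H$ be the affine open set where the standard monomials form a basis of the quotient. For each nonstandard monomial $\alpha$, a member of $V$ satisfies a unique relation
\begin{equation}\label{eq:relations}
\alpha=\sum_{\beta\text{ standard}}\gamma_{\alpha,\beta}\,\beta .
\end{equation}
The functions $\gamma_{\alpha,\beta}$ generate the coordinate ring of $V$, and $o$ is their common zero. If $\beta\succ\alpha$, then $\gamma_{\alpha,\beta}$ vanishes at the general point of $V$, hence everywhere. We discard these coordinates. It follows that $V$ consists of the members of $H$ whose initial ideal defines $o$.

Under the diagonal torus, $\gamma_{\alpha,\beta}$ has the weight of $\alpha/\beta$. In particular, $V$ is a cone for $\lambda$, with retraction $\pi$.

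\begin{thm}\label{thm:jump}
Under the hypotheses of Proposition \ref{prop:inflection}, the group $U$ is a translation group for $V$, and
\[
k(V)\leq\dim U+\dim L<\dim\pi^{-1}(o).
\]
\end{thm}

\begin{proof}
Put $\ell=\dim L$.

\emph{Step 1: choice of coordinates.} The curve $C$ lies in $V$ for a dense open set of bases of $N$. By Proposition \ref{prop:inflection}, one of them has a vertex that admits an inflection point. Change $x$ and $w$ so that this point is $(1:0)$. By Lemma \ref{lem:initial} we still have $C\in V$. Proposition \ref{prop:fiber} does not depend on the basis of $N$, and gives $k(V)\leq\dim U+\ell$.

\emph{Step 2: extension of $\tau$ to $V$.} Let $\alpha$ be a nonstandard monomial of the form $z_ix^aw^{M-1-a}$. By the choice of the order, its relation \eqref{eq:relations} reads
\begin{equation}\label{eq:linear}
\sum_{i'=1}^sK_{\alpha,i'}(x,w)\,z_{i'}=\sum_{j=0}^{d-1}f_{\alpha,j}(x,w)\,y^j .
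\end{equation}
The monomials $z_ix^{M-1}$ are nonstandard by Lemma \ref{lem:initial}. Their relations form a square system $Kz=\sum_jf_jy^j$ with $K(x,0)=x^{M-1}\cdot\mathrm{id}$. On $V_0$ the right hand side is zero. A translation by $(l_1,\dots,l_s)\neq 0$ makes it nonzero. Hence $U$ is a translation group.

Define $(\tau_1,\dots,\tau_s)=K^{-1}f_{d-1}$, and expand
\[
\tau_i=x^{2-d}\sum_{k\geq0}\tau_{i,k}\,(w/x)^k .
\]
Each $\tau_{i,k}$ is a regular function on $V$, and has the weight of $z_ix^{d-2+k}/(y^{d-1}w^k)$. At a curve that projects birationally to $\P^2$, we have $\tau_i=\tau(z_i)$. So for every relation \eqref{eq:linear}, the identity
\begin{equation}\label{eq:f}
f_{\alpha,d-1}=\sum_{i}K_{\alpha,i}\,\tau_i
\end{equation}
holds at the general point of $V$, and therefore on all of $V$.

\emph{Step 3: a second retraction.} Let $\mu$ be the one-parameter subgroup with weight $d-1$ on each $z_i$, weight $1$ on $y$, and weight $0$ on $x$ and $w$. By \eqref{eq:borel}, a standard monomial has degree at most $d-1$ in $y$, and at most $d-2$ if it involves some $z_i$. So all $\gamma_{\alpha,\beta}$ have nonnegative $\mu$-weight. Those of weight zero are of two kinds:
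\begin{enumerate}
\item[(a)] those for which $\alpha$ and $\beta$ have the same degree in the $z_i$ and the same degree in $y$;
\item[(b)] the coefficients of the forms $f_{\alpha,d-1}$ in \eqref{eq:linear}.
\end{enumerate}
Write $\zeta$ for the collection of coordinates of kind (a). It is constant on the fibers of $\pi$.

Let $Y\subset V$ be the fixed locus of $\mu$. Taking limits under $\mu$ gives a retraction $V\to Y$ that preserves $\zeta$ and all $\tau_{i,k}$. By \eqref{eq:f}, the coordinates of kind (b) are polynomials in $\zeta$ and the $\tau_{i,k}$. Thus, for any large $M'$, the functions
\[
\zeta\qquad\text{and}\qquad(\tau_{i,k})_{1\leq i\leq s,\ 0\leq k\leq M'}
\]
embed $Y$ as a closed torus-invariant subset of a product $E_1\times E_2$ of vector spaces.

Let $\widetilde L\subset E_2$ be the truncation of $\tau(L)$ if $s=1$, and of the line spanned by $(\tau(z_1),\dots,\tau(z_s))$ if $s\geq2$. In both cases the $s$-th component maps $\widetilde L$ isomorphically onto the truncation of $\tau(L)$, which has dimension $\ell$. We have
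\[
\{\zeta(C)\}\times\widetilde L\subset Y .
\]
For $s=1$ this follows by retracting the curves in Proposition \ref{prop:fiber} to $Y$ and taking the closure. For $s\geq2$ one uses the curves $\lambda(t)C$.

\emph{Step 4: specialization to $o$.} Let $\rho$ be a diagonal one-parameter subgroup with
\[
\rho(z_1)\gg\dots\gg\rho(z_s)\gg\rho(x)=1,\qquad\rho(y)=\rho(w)=0 .
\]
All coordinates of kind (a) have positive $\rho$-weight. On $E_2$, the weights of $\tau_{s,0},\dots,\tau_{s,M'}$ increase strictly and are smaller than all the others. Hence
\[
\{0\}\times L_0\subset Y,\qquad\text{where }L_0=\lim_{t\to0}\rho(t)\widetilde L .
\]
Explicitly, $L_0$ is spanned by the vectors
\[
\bigl(0,\dots,0,\ x^{2-d}(w/x)^{k_j}\bigr),\qquad j=1,\dots,\ell,
\]
where $k_1<\dots<k_\ell$ are the orders of vanishing of $\tau(L)$ at $(1:0)$. Since $(1:0)$ is an inflection point, $k_\ell\geq\ell$.

\emph{Step 5: the fiber over $o$.} Let $\Phi=Y\cap\{\zeta=0\}$. This is the set of $\mu$-fixed points of $\pi^{-1}(o)$. The group $\G_a$ of substitutions $w\mapsto w+ax$ commutes with $\lambda$ and $\mu$, and it fixes the Borel-fixed point $o$. So it preserves $\Phi$.

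On $\Phi$, the square system of Step 2 reduces to
\begin{equation}\label{eq:Phi}
x^{M-1}z_i=(x^{M-1}\tau_i)\,y^{d-1},\qquad i=1,\dots,s .
\end{equation}
Thus $x^{d-2}\tau_i$ is a polynomial in $w/x$, and $\G_a$ acts on it by translating the variable. The translates of $(w/x)^{k_\ell}$ span a space of dimension $k_\ell+1>\ell$. So $L_0$ is not $\G_a$-invariant. Every irreducible component of $\Phi$ is invariant, and therefore $L_0$ is not a component. We conclude that $\dim\Phi>\ell$.

Finally, \eqref{eq:Phi} and $d\geq 3$ show that the action map $U\times\Phi\to\pi^{-1}(o)$ is injective. Hence $\dim\pi^{-1}(o)>\dim U+\ell$.
\end{proof}

\section{Curves of Small Degree and the Classification}

Rational quartics in $\P^3$ are not covered by Theorem \ref{thm:jump}. We find a singularity at a different point.

\begin{prop}\label{prop:quartics}
Let $H\subset\Hilb(\P^3)$ be the component of smooth rational quartics. Then $H^\nu$ is neither rationally smooth nor $\Q$-factorial.
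\end{prop}

\begin{proof}
Let $W'\subset|\OO_{\P^2}(4)|\times\Hilb^3(\P^2)$ be the closure of the set of pairs $(F,\Delta)$, where $F$ is an irreducible quartic with three nodes and $\Delta$ is its set of nodes. By \eqref{eq:limit}, the assignment
\[
(F,\Delta)\mapsto(z^2,\,zI_\Delta,\,F)
\]
is a bijective morphism $W'\to W$. We will show that $W'$ contains the point $p=(y^4,(x,y)^2)$, and that at $p$ it is normal but neither rationally smooth nor $\Q$-factorial.

This suffices. Let $V\subset H$ be a cone around the image of $p$. The smooth curves over a general point of $W$ form an open subset of the vector space $H^0(\OO_C(1))$. So $\C(V_0)$ is algebraically closed in $\C(V)$, and $(V^\nu)_0$ is the normalization of $V_0$. Near $p$ this normalization is $W'$, and Lemma \ref{lem:descent} applies.

Set $w=1$, and consider the chart where $1,x,y$ is a basis of $\OO_\Delta$ and $F$ is monic in $y$. There is a unique translation of $\A^2$ after which $xy$ is constant on $\Delta$. Associativity of $\OO_\Delta$ then shows that $I_\Delta$ is generated by
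\[
q_1=x^2+u_3x-u_4y-u_2u_4,\qquad q_2=xy-u_1u_4,\qquad q_3=y^2+u_2y-u_1x-u_1u_3,
\]
where $u\in\A^4$ is arbitrary. The quartics singular at three non-collinear points are the quadratic forms in the conics through these points. So for reduced $\Delta$ the possible $F$ are
\[
F=G+b\,(q_1q_3-q_2^2),\qquad G=q_3^2+a_1q_2q_3+a_2q_2^2+a_3q_1q_2+a_4q_1^2,
\]
with $a\in\A^4$ and $b\in\C$. Expanding gives
\[
q_1q_3-q_2^2=u_1G_1+u_2G_2+u_3G_3+u_4G_4,
\]
where $G_1,\dots,G_4\in\C[u][x,y]$ are cubics with leading forms $-x^3$, $x^2y$, $xy^2$ and $-y^3$.

The map $(u,a,v)\mapsto(\Delta,\,G+\sum v_iG_i)$ is a closed embedding of $\A^{12}$ in the chart. Indeed, $\Delta$ determines $u$, the quartic part of the equation determines $a$, and its cubic part then determines $v$. Up to translations, $W'$ is the closure of the locus where $v=bu$ for some $b$. Hence this chart of $W'$ is
\[
\A^6\times\{2\times4\text{ matrices of rank at most one}\},
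\]
and $p$ is the origin. The second factor is the affine cone over $\P^1\times\P^3$. It is normal, its local class group at the vertex is $\Z$, and its link has second Betti number one.
\end{proof}

\begin{prop}\label{prop:smooth}
The components of $\Hilb(\P^n)$ whose general member is a plane curve, a twisted cubic, or an elliptic quartic are smooth.
\end{prop}

\begin{proof}
The case of lines is clear. Otherwise let $\P^k$, with $k\in\{2,3\}$, be the span of the general member, and let $H_0\subset\Hilb(\P^k)$ be the corresponding component. It is a projective space for $k=2$, and it is smooth for $k=3$ by \cite{PS85} and \cite{VA92, GLS18}.

No member of $H_0$ lies in a hyperplane of $\P^k$. This is clear for $k=2$. For $k=3$, a planar member would have ideal $(z,F\cdot I_Z)$, with $Z$ of length $\delta\in\{1,2\}$. It specializes under $\GL_4$ to the lexicographic ideal $(z,y^{d+1},y^dx^\delta)$. This is a smooth point of the Hilbert scheme \cite{RS97}, and it is a limit of plane curves with isolated points. So it does not lie on $H_0$, whose members are connected.

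The $H_0$-bundle over $\G(k,n)$ is smooth and projective, and it maps onto $H$. By the previous paragraph this map is injective. A tangent vector in the kernel of its differential deforms $\P^k$ by linear forms that vanish on the given member of $H_0$. These forms are zero, so the vector is tangent to $H_0$, and hence is zero. Thus the map is a closed embedding.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Integrality is an open condition, so the general member $C$ of $H$ is an integral curve. In Theorem A, (3) implies (1) by Proposition \ref{prop:smooth}, and (1) clearly implies (2).

Assume that $C$ is not listed in (3). An integral curve of degree at most $4$ that is not planar is a twisted cubic, a smooth rational quartic, or an intersection of two quadrics in some $\P^3$. Curves of the last kind deform to smooth elliptic quartics. So either $d\geq5$ or $C$ is a smooth rational quartic.

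Rational quartics in $\P^3$ are handled by Proposition \ref{prop:quartics}. In all other cases $o$ is a jumping point of $V$ by Theorem \ref{thm:jump}. By Proposition \ref{prop:jump}, the variety $H^\nu$ is not rationally smooth at a point over $o$. This proves Theorem A.

If $n\geq4$, then $s\geq 2$ and $\dim L=1$. If $n=3$ and $C$ is linearly normal, then $h=1$ and again $\dim L=1$. In both cases $k(V)\leq\dim U+1$, and Proposition \ref{prop:jump} shows that $H^\nu$ is not $\Q$-factorial at the same point. For smooth $C$, the ideal of $o$ was computed in Lemma \ref{lem:initial}. This proves Theorem B.
\end{proof}

\section{Varieties of Higher Dimension}

When the secant variety is not linear, a jumping point can be found without degenerating $\Gamma$.

\begin{proof}[Proof of Theorem C]
In a family of smooth varieties, the dimensions of the span and of the secant variety are lower semicontinuous. So we may assume that $X$ is a general member of $H$. We are in case (II) of Section \ref{sec:projections}, where $s\geq2$ and $h\geq2$.

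The sheaf $\varphi_*\OO_X/\OO_\Gamma$ is the structure sheaf of $\Delta=\{P_1,\dots,P_\delta\}$. By \eqref{eq:limit}, the limit $X_0$ is $\Gamma$ with an embedded point at each $P_i$, pointing in the direction
\[
(c_i(z_1):\dots:c_i(z_s))\in\P^{s-1}.
\]
The variety $W$ is invariant under linear changes of $z_1,\dots,z_s$. Scaling $z_1,\dots,z_{s-1}$ to zero shows that it contains the point $o$ with ideal
\[
(z_1,\dots,z_{s-1},\,z_s^2,\,z_sI_\Delta,\,I_\Gamma).
\]

Let $V\subset H$ be a cone around $o$. After shrinking $V_0$, we may assume that the support of each of its members lies in $\{z_1=\dots=z_s=0\}$ and spans this space. A nonzero element of $U$ moves such a support out of this space, so $U$ is a translation group for $V$. Multiplying $z_1,\dots,z_{s-1}$ by a small general constant puts $X$ in $V$. Proposition \ref{prop:fiber} then gives
\[
k(V)\leq\dim U+1 .
\]

For general $z\in H^0(\OO_X(1))$, the space $N+\C z$ embeds $X$ in $\P^{2m+1}$. Consider the embeddings of $X$ in $\P^n$ given by $N$ and by
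\[
(z_1,\dots,z_s)=(l_1,\dots,l_{s-1},z),\qquad l_j\in N .
\]
They lie in $H$, and all of them have limit $o$. Distinct tuples give distinct subschemes, because $\varphi$ is birational. Therefore,
\[
\dim\pi^{-1}(o)\geq\dim U+h\geq\dim U+2 .
\]
Thus $o$ is a jumping point, and both parts of Proposition \ref{prop:jump} apply.
\end{proof}

\end{document}
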